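# Optimal waveforms for entrainment beyond the weak-forcing limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The locking range of a phase oscillator is maximized at fixed forcing power without averaging. For every smooth nonconstant phase response curve and every power $P$, an optimal waveform exists and obeys an exact form of the known weak-forcing formula. The maximal range is found to second order in the amplitude, where a degeneracy of the averaged theory is lifted, and to leading order at large power. There it grows as $P^{1/2}$, while the weak-forcing optimum gives at most order $P^{1/4}$ if the response curve has a zero. For a sinusoidal response curve the problem is solved at all powers: the Arnold tongue of one Jacobi elliptic waveform contains that of every other signal of the same power.

---

A periodic signal can impose its rhythm on a self-sustained oscillator whose natural frequency lies in a certain interval, a section of the Arnold tongue [1]. The length of this interval, the locking range, measures how much frequency mismatch a pacemaker or an injection-locked circuit tolerates. Since forcing power is limited, one would like to know which waveform makes it largest.

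Harada, Tanaka, Hankins, and Kiss [2] answered this question for the averaged phase equation, which describes weak forcing. Let $Z$ be the phase response curve (PRC) and $\langle\cdot\rangle$ the mean over a period, and put

$$
D_\Delta(\theta)=Z(\theta+\Delta)-Z(\theta),\qquad Q(\Delta)=\langle D_\Delta^2\rangle,\qquad Q_*=\max_\Delta Q(\Delta). \tag{1}
$$

Their optimum at power $P$ is $\sqrt P\,g_\Delta$, where $g_\Delta=D_\Delta/\sqrt{Q(\Delta)}$ and $Q(\Delta)=Q_*$. Its locking range is $\sqrt{PQ_*}$.

This theory has been extended, still within averaging, to ensembles and subharmonic locking [3], to other norms of the input [4], and to fast convergence [5]. A parallel design rule exists for circuits [6]. For stronger inputs, phase-amplitude reduction has been used to speed up entrainment [7], and second-order reduction gives the tongues of a prescribed waveform [8]. Without averaging, the least power that gives *one* oscillator a prescribed period is known [9,10]. The locking range is harder, because one waveform must control the oscillators at both edges of the tongue. The closest exact result of this kind that we know concerns a different equation: Paul and Sutherland [11] found an elliptic potential that extremizes a Schrödinger band gap at fixed second moment.

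In this Letter we maximize the locking range in the full phase model. We first derive the exact optimality conditions for a general PRC. We then obtain the first correction to the result of Ref. [2], for phase models and for arbitrary stable limit cycles, and determine the strong-forcing limit. Finally, we solve the sinusoidal case in closed form and prove global optimality and uniqueness.

We consider the Winfree model [12]

$$
\dot\psi=\omega+Z(\psi)f(t), \tag{2}
$$

where $Z$ is smooth, $2\pi$-periodic, and nonconstant. The input is square integrable with period $T=2\pi/\Omega$. We write $\|f\|^2=\langle f^2\rangle$ for its power and $M=\max|Z|$. As in Ref. [3], $\Omega$ is fixed and $\omega$ varies. A frequency $\omega$ is *locked* if some solution satisfies $\psi(t+T)=\psi(t)+2\pi$. All solutions then have mean frequency $\Omega$, since solutions cannot cross.

For an initial phase $x$, the final phase $\psi(T)$ has a positive $\omega$-derivative and differs from $x+\omega T$ by at most $MT\|f\|$. Hence exactly one frequency $\omega=w(x,f)$ gives $\psi(T)=x+2\pi$. The function $w$ is periodic in $x$ and, by the implicit function theorem, continuously differentiable. Averaging Eq. (2) along this orbit gives

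$$
w(x,f)=\Omega-\langle Z(\psi)f\rangle. \tag{3}
$$

The locked frequencies form the range $[\omega_1,\omega_2]$ of $w(\cdot,f)$, and the locking range is $R[f]=\omega_2-\omega_1$. Our object is

$$
R_*(P)=\sup\{R[f]:\ \langle f^2\rangle\le P\},\qquad P>0.
$$

If $Z$ has a zero, then $\omega_1>0$, because the phase can cross a zero upward only when $\omega>0$. It then never crosses one downward. If $Z$ has no zero, the period map at $\omega=0$ is a flow map of the vector field $Z$, so it advances either all phases or none by $2\pi$. In both cases, $R[f]>0$ implies that $\omega_1$ and $\omega_2$ are nonzero and have the same sign.

To differentiate $w$, let $p>0$ solve the adjoint equation $\dot p=-Z'(\psi)fp$ on $[0,T]$, with $\langle p\rangle=1$. Linearizing Eq. (2) gives $d(p\,\delta\psi)/dt=p\,(\delta\omega+Z\,\delta f)$, and therefore

$$
\delta w=\frac{p(T)-p(0)}{T}\,\delta x-\langle pZ(\psi)\,\delta f\rangle. \tag{4}
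$$

At $f=0$ the last term depends on $x$ for suitable $\delta f$, so $R_*(P)>0$.

We can now state the exact optimality conditions. *For every $P>0$ the supremum is attained. Every maximizer is smooth and satisfies*

$$
f=\sqrt P\,\frac{D}{\|D\|},\qquad D=p_1Z(\psi_1)-p_2Z(\psi_2)\not\equiv0, \tag{5}
$$

$$
\langle Z'(\psi_1)f\rangle=\langle Z'(\psi_2)f\rangle=0, \tag{6}
$$

*where $\psi_j$ is a locked orbit at the edge $\omega_j$ and $p_j$ is its adjoint weight.* Setting $p_j=1$ and $\psi_j=\Omega t+\phi_j$ recovers the waveform and the balancing condition of Ref. [2].

To prove this, we maximize $w(x_2,f)-w(x_1,f)$ over both phases and the ball $\|f\|^2\le P$. Along a maximizing sequence the frequencies are bounded by Eq. (3), and the orbits are bounded in $H^1$. Along a subsequence, the inputs converge weakly and the orbits uniformly. The integral form of Eq. (2) passes to the limit, so a maximizer exists. By Eq. (4), stationarity in $x_j$ makes $p_j$ periodic, which is Eq. (6). The gradient with respect to $f$ is $D$, so Eq. (5) follows once $D\equiv0$ is excluded.

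Suppose that $D\equiv0$. The state and adjoint equations give $d[p_jZ(\psi_j)]/dt=\omega_jp_jZ'(\psi_j)$, and thus

$$
\omega_1p_1Z'(\psi_1)=\omega_2p_2Z'(\psi_2).
$$

By the adjoint equation, $\omega_2p_2-\omega_1p_1$ is then constant, and it equals its mean $R_*>0$. If the edges are positive, $\omega_2p_2>\omega_1p_1>0$ at all times. When $\psi_2$ passes a maximum of $|Z'|$, the last display gives $|Z'(\psi_1)|>\max|Z'|$, which is impossible. If the edges are negative, exchange the indices. This proves Eq. (5). Substituting it into the equations for $\psi_j$ and $p_j$ gives a smooth autonomous system of four equations, so $f$ is smooth.

We next determine how far the true optimum is from the averaged one. *At every power,*

$$
\bigl|R_*(P)-\sqrt{PQ_*}\bigr|\le 2M\max|Z'|\,\frac P\Omega. \tag{7}
$$

*As $P\to0$,*

$$
R_*(P)=\sqrt{PQ_*}+\kappa\,\frac P\Omega+o(P),\qquad \kappa=\max_{Q(\Delta)=Q_*}c(\Delta)\ge0, \tag{8}
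$$

$$
c(\Delta)=\frac{\langle 2\Sigma'D_\Delta W-\Sigma D_\Delta^3\rangle}{4Q(\Delta)}. \tag{9}
$$

*Here $\Sigma=Z(\theta+\Delta)+Z(\theta)$, and $W$ is the zero-mean primitive of $D_\Delta^2-Q(\Delta)$. The remainder is $O(P^{3/2})$ if $Q''<0$ at all global maxima of $Q$. Up to time shifts, the normalized optimal waveforms approach in $L^2$ the set of those $g_\Delta$ with $Q(\Delta)=Q_*$ and $c(\Delta)=\kappa$.*

For the proof, put $\theta=\Omega t$, $\varepsilon=\sqrt P$, and $f=\varepsilon g(\theta)$ with $\|g\|\le1$. Write the orbit that defines $w(x,f)$ as $\psi=\theta+\phi+\eta(\theta)$ with $\langle\eta\rangle=0$. The mean phase $\phi$ is continuous in $x$ and gains $2\pi$ when $x$ does, so it takes all values. Equations (2) and (3) give

$$
\Omega\eta'=\varepsilon\,[Z(\psi)g-\langle Z(\psi)g\rangle].
$$

Wirtinger's inequality yields $\|\eta\|\le\|\eta'\|\le\varepsilon M/\Omega$. Let $\Gamma(\phi)=\langle Z(\theta+\phi)g\rangle$ be the interaction function. Equation (3) then implies

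$$
|w-\Omega+\varepsilon\Gamma(\phi)|\le\varepsilon^2M\max|Z'|/\Omega .
$$

The largest possible value of $\max\Gamma-\min\Gamma$ is $\sqrt{Q_*}$, so Eq. (7) follows.

We also have $\max|\eta|=O(\varepsilon)$. A second substitution gives $\eta=\varepsilon u/\Omega+O(\varepsilon^2)$, where $u$ is the zero-mean primitive of $Z(\theta+\phi)g-\Gamma(\phi)$. Uniformly in $g$ and $\phi$,

$$
w=\Omega-\varepsilon\Gamma(\phi)-\frac{\varepsilon^2}{\Omega}\Lambda(\phi)+O(\varepsilon^3),\qquad \Lambda(\phi)=\langle Z'(\theta+\phi)\,g\,u\rangle. \tag{10}
$$

A time shift places one edge at $\phi=0$, so

$$
R_*=\varepsilon\max_{g,\Delta}\Bigl[J_1+\frac\varepsilon\Omega J_2\Bigr]+O(\varepsilon^3),\qquad J_1=\langle gD_\Delta\rangle,\quad J_2=\Lambda(\Delta)-\Lambda(0). \tag{11}
$$

The functional $J_2$ is bounded and Lipschitz in $(g,\Delta)$. Wherever $Q(\Delta)>0$,

$$
J_1\le\sqrt{Q(\Delta)}\,\bigl(1-\tfrac12\|g-g_\Delta\|^2\bigr).
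$$

Let $d$ be the distance from $(g,\Delta)$ to the compact set $\{(g_\Delta,\Delta):Q(\Delta)=Q_*\}$, and define $c(\Delta)=J_2(g_\Delta,\Delta)$. Pairs within $O(\varepsilon^2)$ of the maximum in Eq. (11) have $J_1\to\sqrt{Q_*}$. Hence $d\to0$ and $J_2\le\kappa+o(1)$ for such pairs. Comparison with the best $g_\Delta$ gives $J_2\ge\kappa-o(1)$. This proves the expansion (8) and the convergence of the waveforms. If the maxima of $Q$ are nondegenerate, then for small $d$ we have $J_1\le\sqrt{Q_*}-C_1d^2$ and $J_2\le\kappa+C_2d$ with positive constants. Maximizing over $d$ gives the sharper remainder.

It remains to evaluate $c$. Let $V$ be the zero-mean primitive of $\Sigma D_\Delta$. For $g=g_\Delta$ one has $u=(V\pm W)/(2\sqrt Q)$ and $Z'(\theta+\phi)=(\Sigma'\pm D_\Delta')/2$, with the upper signs at $\phi=\Delta$ and the lower signs at $\phi=0$. Thus

$$
c=\frac{\langle\Sigma'D_\Delta W+D_\Delta D_\Delta'V\rangle}{2Q},
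$$

and an integration by parts gives Eq. (9). Replacing $\Delta$ by $-\Delta$ preserves $\Sigma$ and reverses the sign of $D_\Delta$, up to a common shift. Therefore $c(-\Delta)=-c(\Delta)$, and $\kappa\ge0$ because $Q$ is even.

The averaged theory assigns the same range to $g_\Delta$ and $g_{-\Delta}$. Equation (8) chooses between them whenever $c\ne0$. As an example, we add an offset to the test PRC of Ref. [2]:

$$
Z=z_0+\sin\theta+a\sin2\theta,\qquad a>\tfrac12 .
$$

The two maxima of $Q$ are nondegenerate and satisfy $\cos\Delta=-1/(4a^2)$. After a shift of $\theta$, we have $D_\Delta=A\cos\theta+B\cos2\theta$ with $A=2\sin(\Delta/2)$ and $B=2a\sin\Delta$. Both $\Sigma-2z_0$ and $W$ are then odd, so $c=-3z_0A^2B/(8Q_*)$ and

$$
R_*=\frac{1+4a^2}{2\sqrt2\,a}\sqrt P+\frac{3|z_0|}{4a}\sqrt{\frac{4a^2-1}{4a^2+1}}\;\frac P\Omega+O(P^{3/2}). \tag{12}
$$

A nonzero offset has no effect on the averaged range. In the full model it raises the maximum and selects the waveform with $z_0B<0$.

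The expansion extends to oscillators with amplitude degrees of freedom. Let $\dot{\mathbf x}=\mathbf F(\mathbf x)+\varepsilon\mathbf G(\mathbf x)g(\Omega t)$ have smooth fields and, at $\varepsilon=0$, an exponentially stable cycle $\mathbf X(\omega t)$. Here we fix the oscillator and measure the interval of $\Omega$ near $\omega$ for which a 1:1 orbit exists near the cycle. Let $\Theta$ be the asymptotic phase, so that $\nabla\Theta\cdot\mathbf F=\omega$ [13]. Put $\zeta=\nabla\Theta\cdot\mathbf G$ and $Z=\zeta\circ\mathbf X$.

We seek an orbit that is $2\pi$-periodic in $\theta$ and has $\langle\Theta(\mathbf x)-\theta\rangle=\phi$. At $\varepsilon=0$ the linearized problem has a trivial kernel. Indeed, pairing with $\nabla\Theta$ forces $\delta\Omega=0$, stability leaves only multiples of $\mathbf X'$, and the phase condition removes these. The implicit function theorem therefore gives a unique nearby orbit and frequency, smooth in $\phi$ and in $\varepsilon g\in L^2$. Thus $\mathbf x=\mathbf X(\theta+\phi)+\varepsilon\boldsymbol\xi+O(\varepsilon^2)$, where $\boldsymbol\xi$ is the periodic solution of

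$$
\omega\boldsymbol\xi'=(\boldsymbol\xi\cdot\nabla)\mathbf F+\mathbf Gg-\Gamma(\phi)\mathbf X',\qquad\langle\nabla\Theta\cdot\boldsymbol\xi\rangle=0,
$$

with coefficients evaluated at $\mathbf X(\theta+\phi)$. Averaging $\dot\Theta=\omega+\varepsilon\zeta g$ gives

$$
\Omega=\omega+\varepsilon\Gamma(\phi)+\varepsilon^2\langle g\,\nabla\zeta\cdot\boldsymbol\xi\rangle+O(\varepsilon^3).
$$

This has the form of Eq. (10), and the maximization is unchanged. *Equation (8) and the selection rule therefore hold for every such cycle with nonconstant $Z$, with $c(\Delta)/\Omega$ replaced by $\langle g_\Delta\nabla\zeta\cdot\boldsymbol\xi\rangle\big|^{\phi=\Delta}_{\phi=0}$.*

We return to Eq. (2) and consider strong forcing. Reversing the signs of $Z$ and $f$ if necessary, we take $M=\max Z$ and write $m=\min Z$. *If $Z$ has finitely many zeros per period, then*

$$
\lim_{P\to\infty}\frac{R_*(P)}{\sqrt P}=
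\begin{cases}M&\text{if }Z\text{ has a zero},\\ M-m&\text{otherwise}.\end{cases} \tag{13}
$$

*If in addition $Z$ changes sign, the supremum $R_*^0$ over zero-mean (charge-balanced) inputs satisfies*

$$
\lim_{P\to\infty}\frac{R_*^0(P)}{\sqrt P}=\sqrt{M|m|}. \tag{14}
$$

We begin with the upper bounds. Equation (3) gives $R=\langle[Z(\psi_1)-Z(\psi_2)]f\rangle\le(M-m)\sqrt P$. If $Z$ has a zero, it also gives $R<\omega_2\le\Omega+M\sqrt P$.

For Eq. (14), let $\omega>0$ be locked, and consider the parabola $q(f)=(f+\omega/M)(f+\omega/m)$. Put $L=1/M+1/|m|$. The tangents at the two roots are

$$
-\frac{\omega L}{M}(\omega+Mf)\qquad\text{and}\qquad-\frac{\omega L}{|m|}(\omega+mf).
$$

Their convex combinations lie below $q$. They have the form $-\omega\sigma(z)(\omega+zf)$, where $z$ runs through $[m,M]$ and $\sigma$ is positive, continuous, and independent of $\omega$. Choosing $z=Z(\psi)$ gives $q(f)\ge-\omega\,\sigma(Z(\psi))\,\dot\psi$. Let $\bar\sigma$ be the mean of $\sigma\circ Z$ over the circle. Averaging along the locked orbit with $\langle f\rangle=0$ yields

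$$
\frac{\omega^2}{M|m|}\le P+\bar\sigma\,\Omega\,\omega .
$$

Hence $R<\omega_2\le\sqrt{M|m|P}+\bar\sigma M|m|\Omega$.

For the lower bounds, note that rescaling time multiplies $\omega$, $\Omega$, and $f$ by the same factor. The limit $P\to\infty$ is thus equivalent to $T\to\infty$ at fixed power. Fix any two frequencies with $\max(m,0)/M<\alpha<\beta<1$. To prove Eq. (13), it suffices to lock both for all large $T$ with a power tending to $1/M^2$.

We use two kinds of input. A *hold* is the constant $f=-1/M$, under which $\dot\psi=\omega-Z/M$. A *kick* is a short rectangular pulse. It acts as the flow of $Z$ for a time equal to its area, with an error that vanishes uniformly with its duration. All inequalities required below are strict, so finite pulses suffice. Let $y_2$ be a maximum point of $Z$.

If $Z$ has no zero, let $y_1$ be a minimum point. Start oscillator $\alpha$ at $y_1$ and oscillator $\beta$ at $y_2$. A hold of unit duration moves the first above $y_1$ and the second below $y_2$. A kick of area $\int_0^{2\pi}d\psi/Z$ advances both by one turn. A hold for the rest of the period keeps them above $y_1+2\pi$ and below $y_2+2\pi$, respectively. Thus $w(y_1,f)<\alpha$ and $w(y_2,f)>\beta$, so both frequencies are locked.

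If $Z$ has zeros, call the open intervals between them lobes. Choose $y_1<y_2$ in the lobe of $y_2$, so close to its left end that $Z<\alpha M$ from that end up to $y_1$. During a hold, the interval $I=[y_1,y_2]$ traps both oscillators. It also absorbs, in bounded time, the part of the lobe to its left.

Any compact subset of a lobe can be moved into the next lobe for both frequencies at once. Choose $\tau$ with $\beta\tau$ smaller than the length of the next lobe. Kick the set to within $\alpha\tau/2$ of the right end of its own lobe, and then set $f=0$ for a time $\tau$. Repeating this step carries $I$ through one full turn. A backward kick then places its image to the left of $y_2+2\pi$, and a hold brings it into $I+2\pi$. Continue the hold until time $T$. Both period maps send $I$ into $I+2\pi$, so both frequencies are locked by the intermediate value theorem.

In both constructions the input differs from the hold only by a fixed bounded signal of fixed duration. The power therefore tends to $1/M^2$, which proves Eq. (13).

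If $m<0$, the level $f=-1/m$ creates in the same way a second trap $I'$, ending at a minimum point of $Z$. Two fixed signals carry $I$ into $I'$ and $I'$ into $I+2\pi$. For large $T$, the remaining time can be divided between the two holds so that $\langle f\rangle=0$. Their durations approach the ratio $M:|m|$, and the power tends to $1/(M|m|)$. This proves Eq. (14).

These rates are out of reach of the amplified weak-forcing optimum. *If $Z$ has a zero and $g$ is any fixed Lipschitz waveform of zero mean, in particular $g_\Delta$, then*

$$
R\bigl[\sqrt P\,g(\Omega t)\bigr]\le\max\Bigl\{2\Omega,\ \bigl(8\pi M\Omega\max|g'|\bigr)^{1/2}P^{1/4}\Bigr\}. \tag{15}
$$

To see this, let $\ell=\sqrt P\,\Omega\max|g'|$, and let $\omega>0$ be locked. In a window of length $\omega/(M\ell)$ centered at a zero of the input, $\dot\psi\ge\omega/2$. If the window covers a period, then $\omega\le2\Omega$. Otherwise the locked orbit gains less than $4\pi$ in it, because the orbit gains $2\pi$ per period and cannot fall back across a zero of $Z$. Hence $\omega^2/(2M\ell)<4\pi$, and Eq. (15) follows from $R<\omega_2$. Together with Eq. (13), this shows that the true optimum outperforms the waveform of Ref. [2] by a factor that grows at least as $P^{1/4}$.

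For $Z=\sin\psi$, the PRC near a Hopf bifurcation, the whole crossover between the two limits can be found. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$. Define $k\in(0,1)$ and $\nu$ by

$$
P=\frac{16\Omega^2}{\pi^2}K(K-E),\qquad\nu=\frac{2K\Omega}{\pi}. \tag{16}
$$

This determines $k$ uniquely, since $K(K-E)$ increases from $0$ to $\infty$. *Up to time shifts, the unique optimal waveform, its edges, and its locking range are*

$$
f_*(t)=2k\nu\,\mathrm{sn}(\nu t,k),\qquad\omega_{1,2}=(1\mp k)\nu,\qquad R_*=\frac{4kK\Omega}{\pi}. \tag{17}
$$

*Moreover, if any signal, periodic or not, has long-time mean square at most $P$ and drives a solution at mean frequency $\Omega$, then $\omega_1\le\omega\le\omega_2$.*

The proof starts from the single-oscillator controls of Refs. [9,10]. The new point is that the control that accelerates $\omega_1$ and the control that slows $\omega_2$ are the same function of time. Let $(\alpha,\beta)$ now be either $(\omega_1,\omega_2)$ or $(\omega_2,\omega_1)$, with the values in Eq. (17), and set

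$$
C=\beta^2-\alpha^2,\qquad v(\psi)=\sqrt{\alpha^2\cos^2\psi+\beta^2\sin^2\psi},\qquad s(\psi)=\frac{C}{\alpha+v(\psi)}. \tag{18}
$$

Then $s\sin^2\psi=v-\alpha$ and $s^2\sin^2\psi+2\alpha s=C$. The solution of $\dot\psi=v(\psi)$ therefore solves Eq. (2) with $\omega=\alpha$ and input $h(t)=s(\psi)\sin\psi$. By Gauss's formula for the arithmetic-geometric mean (AGM) [14], one turn takes the time

$$
\int_0^{2\pi}\frac{d\psi}{v}=\frac{2\pi}{\mathrm{AGM}(\omega_1,\omega_2)}=\frac{4K}{\nu}=T.
$$

Differentiation gives $\dot s=-sh\cos\psi$ and $\dot h=\alpha s\cos\psi$. Using $2\alpha s=C-h^2$, we obtain

$$
\dot h^2=\alpha^2(s^2-h^2)=\tfrac14\bigl[(\beta-\alpha)^2-h^2\bigr]\bigl[(\beta+\alpha)^2-h^2\bigr]. \tag{19}
$$

This equation is symmetric in $\alpha$ and $\beta$, and $f_*$ satisfies it. The zeros of $\dot h$ are isolated, so $2\ddot h=h^3-(\alpha^2+\beta^2)h$. At one of its zeros, $h$ has slope $|C|/2=\dot f_*(0)$. Hence $h$ is a time shift of $f_*$ for both choices of $(\alpha,\beta)$.

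It follows that $f_*$ locks $\omega_1$, $\omega_2$, and every frequency between them. Its power is $P$, because $\langle\mathrm{sn}^2\rangle=(K-E)/(k^2K)$.

Now let $f$ be any locally square-integrable signal, and let $\psi$ solve Eq. (2) at any $\omega$. Expanding the square verifies the identity

$$
f^2=(f-s\sin\psi)^2+2s\dot\psi-C-2(\omega-\alpha)s,\qquad s=s(\psi). \tag{20}
$$

If $\psi(t)/t\to\Omega$, the time average of $s\dot\psi$ is $\bar s\,\Omega$, where $\bar s$ is the mean of $s$ over the circle. Applying Eq. (20) to the orbit just constructed shows that $2\bar s\,\Omega-C=P$.

If $\omega<\omega_1$, take $\alpha=\omega_1$, for which $s>0$. If $\omega>\omega_2$, take $\alpha=\omega_2$, for which $s<0$. In either case,

$$
\liminf_{t\to\infty}\frac1t\int_0^tf^2\,dt'\ \ge\ P+2|\omega-\alpha|\min|s|\ >\ P.
$$

This proves global optimality. Finally, any $T$-periodic optimizer must lock $\omega_2$. Equation (20) with $\omega=\alpha=\omega_2$ then forces $f=s\sin\psi$ almost everywhere. Thus $\dot\psi=v(\psi)$, and $f$ is a time shift of $f_*$.

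In this solution the forcing frequency is the AGM of the two edges, and the locking range equals the peak amplitude of the input. At small power the waveform is nearly sinusoidal, and

$$
R_*=\sqrt{2P}\,\Bigl[1-\frac{P}{32\Omega^2}+O(P^2)\Bigr].
$$

At large power it approaches a square wave, and $R_*=\sqrt P+2\Omega/\pi+o(1)$. These limits agree with Eqs. (8), (13), and (14).

Since the tongue of $f_*$ contains all others, it also solves the ensemble problem of Ref. [3] exactly for this PRC. The least power that locks a prescribed band of positive frequencies is given by Eq. (16), at the smallest $k$ for which $[\omega_1,\omega_2]$ contains the band. For $Z=\sin\psi$, Eq. (2) is also the angle equation of a one-dimensional Dirac operator, whose gaps obey known a priori norm estimates [15]. Equation (17) gives the exact largest width of the 1:1 gap, a Dirac counterpart of the result of Ref. [11].

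We have obtained exact optimality conditions for entrainment at every power, sharp asymptotics of the maximal locking range at both ends of the power scale, and a complete solution for the sinusoidal PRC. Two limitations remain. For a general PRC at intermediate power, Eqs. (5) and (6) are necessary conditions, and their solutions must still be compared to find the maximum. Also, apart from the second-order expansion, the results concern Eq. (2), which describes a strongly driven physical oscillator only while its state stays close to the limit cycle. Within that regime, Eqs. (12) and (17) are predictions that could be tested in chemical or electronic oscillators.

---

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] T. Harada, H.-A. Tanaka, M. J. Hankins, and I. Z. Kiss, Phys. Rev. Lett. **105**, 088301 (2010); arXiv:1007.4262.

[3] A. Zlotnik and J.-S. Li, arXiv:1104.2112; arXiv:1202.5080; arXiv:1401.1863.

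[4] H.-A. Tanaka, Physica D **288**, 1 (2014).

[5] A. Zlotnik, Y. Chen, I. Z. Kiss, H.-A. Tanaka, and J.-S. Li, Phys. Rev. Lett. **111**, 024102 (2013); Y. Kato, A. Zlotnik, J.-S. Li, and H. Nakao, arXiv:2103.02880.

[6] B. Hong and A. Hajimiri, IEEE J. Solid-State Circuits **54**, 2109 (2019). Large injection in LC oscillators is modeled in the companion paper, *ibid.* **54**, 2122 (2019).

[7] S. Takata, Y. Kato, and H. Nakao, arXiv:2104.09944.

[8] E. T. K. Mau, M. Rosenblum, and A. Pikovsky, arXiv:2307.14711.

[9] J. Moehlis, E. Shea-Brown, and H. Rabitz, J. Comput. Nonlinear Dyn. **1**, 358 (2006).

[10] I. Dasanayake and J.-S. Li, arXiv:1011.3842; arXiv:1109.3798.

[11] P. Paul and B. Sutherland, arXiv:math-ph/0112047.

[12] A. T. Winfree, J. Theor. Biol. **16**, 15 (1967).

[13] An exponentially stable cycle of a smooth vector field has a smooth asymptotic phase in a neighborhood. See J. Guckenheimer, J. Math. Biol. **1**, 259 (1975).

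[14] We use $\int_0^{2\pi}(\alpha^2\cos^2\psi+\beta^2\sin^2\psi)^{-1/2}d\psi=2\pi/\mathrm{AGM}(\alpha,\beta)$ and $\mathrm{AGM}(1-k,1+k)=\pi/(2K)$. See J. M. Borwein and P. B. Borwein, *Pi and the AGM* (Wiley, 1987), Chap. 1.

[15] E. Korotyaev, arXiv:math/0701437; E. Korotyaev and P. Kargaev, arXiv:0803.2200.
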